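\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\L}{\mathfrak{L}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\suppisom}{\cong_{\mathrm{supp}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SCDer}{SCDer}

\begin{document}

\title{Multiloop Lie algebras and extended affine Lie algebras:\\
a short proof of Naoi's theorems}
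\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naoi showed that a multiloop Lie algebra is support-isomorphic to a multiloop Lie torus exactly when
its fixed point algebra is nonzero, and that two such algebras yield the same family of extended affine
Lie algebras exactly when they are support-isomorphic. He also expressed support-isomorphism through
the defining automorphisms. We give short proofs of these three results in full generality.
The proofs rest on classical finite dimensional Lie theory, and need neither the realization theory of
graded-simple algebras nor the structure and isotopy theory of Lie tori.
\end{abstract}

\section{Introduction}

A finite dimensional simple Lie algebra $\g$ and commuting automorphisms
$\bs=(\sigma_1,\dots,\sigma_n)$ of periods $\bm m=(m_1,\dots,m_n)$ determine a $\Z^n$-graded multiloop
algebra \cite{ABFP1}. A Cartan subalgebra $\h$ of the fixed point algebra $\g^{\bs}$ supplies a second
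grading, by weights, and the doubly graded algebra is the multiloop Lie algebra $L_{\bm m}(\g,\bs,\h)$.
Allison, Berman, Faulkner and Pianzola \cite{ABFP2} determined when it is a Lie torus.
Neher \cite{Ne} attached a family of extended affine Lie algebras (EALAs) to every centreless Lie torus,
and Allison and Faulkner \cite{AF} showed that these families correspond to isotopy classes of
centreless Lie tori.

Naoi \cite{Na} extended the construction to all multiloop Lie algebras with $\g^{\bs}\neq0$.
The purpose of this paper is to give a simpler proof of his main results:
\begin{itemize}
\item two such algebras give the same family of EALAs if and only if they are support-isomorphic, and a
single common member already forces this (Theorem \ref{thm:eala}; \cite[Theorems 5.2.8 and 5.2.10]{Na});
\item a multiloop Lie algebra is support-isomorphic to a multiloop Lie $\Z^n$-torus if and only if
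$\g^{\bs}\ne0$ (Theorem \ref{thm:torus}; \cite[Theorem 5.1.4]{Na});
\item support-isomorphism is equivalent to an explicit relation between the two tuples of automorphisms
(Theorem \ref{thm:crit}; \cite[Theorem 4.2.5]{Na}).
\end{itemize}

The proofs in \cite{Na} pass through several kinds of graded isomorphism. They rely on the isomorphism
theorem for multiloop algebras in \cite{ABFP1}, the characterization of multiloop Lie tori in
\cite{ABFP2}, and both directions of the correspondence in \cite{AF}, one of which is obtained from the
cohomology of Lie algebra extensions. Three observations let us do without all of these.
First, if the loop variables are given rational exponents, then $\bm m$ disappears, and the only changes
of grading that matter are the linear substitutions $v\mapsto(v-s(\alpha))P$.
Second, setting the loop variables equal to $1$ recovers $s$, $P$ and an isomorphism of simple Lie
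algebras from a support-isomorphism in one step.
Third, the invariant form of an EALA recovers the bracket, up to the cocycle in Neher's construction,
from its reduction modulo an isotropic ideal. We can therefore transport the bracket by an isometry and
never compute the new cocycle.

Several ingredients are borrowed, although we prove them here. The arguments for Lemma \ref{lem:h} and
Proposition \ref{prop:roots} are the classical ones for semisimple Lie algebras; the statements are
essentially in \cite{Na}, and see also \cite[Theorem 6.1]{EK}. Specializing the centroid is the idea
behind \cite{ABFP1}. Shifting the simple roots into degree zero is the device of \cite{Na}, based on the
isotopes of \cite{ABFP2}; Yoshii \cite{Y} checks the torus axioms after such a shift by reflections, as
we do. Recovering the graded algebra from the core, and correcting degree derivations by inner ones, come
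from \cite[Section 6]{AF}. Unipotent isometries like the one in Proposition \ref{prop:shift} occur in the
theory of quadratic extensions \cite{KO}.

Section 2 introduces multiloop Lie algebras with rational degrees and determines their centroids and
roots. Section 3 describes support-isomorphisms. Section 4 treats Lie tori and then EALAs.

\bigskip\noindent\textbf{Assumptions and Notation.}
\begin{enumerate}
\item[(a)] The field $k$ is algebraically closed of characteristic $0$. We fix primitive $b$-th roots of
unity $\zeta_b$ with $\zeta_{ab}^a=\zeta_b$, and put $\zeta^{a/b}=\zeta_b^a$. Thus $q\mapsto\zeta^q$ is a
homomorphism $\mathbb Q\to k^\times$ with kernel $\Z$.
\item[(b)] We fix $n\geq1$ and let $V=\mathbb Q^n$, written as row vectors. For $\bm m\in\Z_{>0}^n$ we put
$\Lambda_{\bm m}=m_1^{-1}\Z\times\dots\times m_n^{-1}\Z\subseteq V$.
\item[(c)] The support $\supp\L$ of a graded algebra is the set of degrees of its nonzero components,
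and $\langle\supp\L\rangle$ is the group it generates.
\item[(d)] Apart from linear algebra, the Killing form, the Jordan decomposition and finite dimensional
$\mathfrak{sl}_2$-theory, the proofs of the theorems use the following classical facts. Here $\g$ is a
finite dimensional simple Lie algebra.
\begin{enumerate}
\item[(F1)] The fixed point algebra of a finite abelian group of automorphisms of $\g$ is reductive
\cite{BM}. Its Cartan subalgebras are therefore its self-centralizing ad-diagonalizable subalgebras.
\item[(F2)] Two Cartan subalgebras of a subalgebra $\mathfrak r\subseteq\g$ are conjugate under a product
of automorphisms $\exp(\ad x)$ with $x\in\mathfrak r$ and $\ad_\g x$ nilpotent \cite[\S16]{H}.
\item[(F3)] A base of a finite root system, reduced or not, is a basis of the ambient space and of the
root lattice. Every indivisible root is obtained from a simple root by simple reflections
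\cite[Chapter VI, \S1]{B}.
\end{enumerate}
\end{enumerate}

\section{Multiloop Lie algebras}

\subsection{Definitions and preliminary lemmas}

Let $\g$ be a finite dimensional simple Lie algebra with Killing form $(\ |\ )$, and let
$\bs=(\sigma_1,\dots,\sigma_n)$ be commuting automorphisms of finite order. For $v\in V$ put
\[ \g^v=\{x\in\g\mid \sigma_i x=\zeta^{v_i}x\ \text{ for all } i\}. \]
These spaces grade $\g$ by $V/\Z^n$, and the Killing form pairs $\g^v$ nondegenerately with $\g^{-v}$.
Fix a Cartan subalgebra $\h$ of $\g^{\bs}=\g^0$. It is zero exactly when $\g^{\bs}$ is zero.

\begin{lem}\label{lem:h}
The Killing form is nondegenerate on $\h$, and $\h$ acts diagonalizably on $\g$.
\end{lem}
\begin{proof}
The form is nondegenerate on $\g^{\bs}$, and the zero weight space $\h$ of $\g^{\bs}$ is orthogonal to
the other weight spaces. This gives the first claim. The nilpotent part $y\in\g$ of an element of $\h$ is
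fixed by $\bs$ and centralizes $\h$, so $y\in\h$. For $h\in\h$ the operator $\ad y\ad h$ is nilpotent.
Hence $(y|\h)=0$ and $y=0$.
\end{proof}

Let $\Delta\subseteq\h^*$ be the set of nonzero weights of $\g$, and let $Q=\Z\Delta$. Write
$\g_\alpha$ for the weight spaces and $\g^v_\alpha=\g^v\cap\g_\alpha$, so that $\g_0^0=\h$.
The group algebra $k[V]$ has basis $t^v$, $v\in V$, and we abbreviate $x\otimes t^v$ to $xt^v$.

\begin{dfn}
(a) The \emph{multiloop Lie algebra} of $(\g,\bs,\h)$, of \emph{nullity} $n$, is the $Q\times V$-graded
algebra
\[ \L=L(\g,\bs,\h)=\bigoplus_{(\alpha,v)\in Q\times V}\L^{(\alpha,v)}\subseteq\g\otimes k[V],
\qquad \L^{(\alpha,v)}=\g_\alpha^v\,t^v. \]
If $\sigma_i^{m_i}=\mathrm{id}$ for all $i$, then $\supp\L\subseteq Q\times\Lambda_{\bm m}$. Relabelling
$v\in\Lambda_{\bm m}$ as $(m_1v_1,\dots,m_nv_n)$ gives the usual $Q\times\Z^n$-graded algebra
$L_{\bm m}(\g,\bs,\h)$.

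(b) An isomorphism $\psi:\L\to\L'$ between Lie algebras graded by abelian groups is a
\emph{support-isomorphism} if there is a group isomorphism
$f:\langle\supp\L\rangle\to\langle\supp\L'\rangle$ with $\psi(\L^a)={\L'}^{f(a)}$ for all
$a\in\langle\supp\L\rangle$. We then write $\L\suppisom\L'$.
\end{dfn}

The relabelling in (a) is a support-isomorphism. We may thus work with $L(\g,\bs,\h)$, and our results
apply to every choice of $\bm m$.

The ring $R=k[\Z^n]\subseteq k[V]$ acts on $\L$ by multiplication. The map
\[ \varepsilon:\L\to\g,\qquad xt^v\mapsto x \]
is a surjective homomorphism, and it sends $\L^v=\g^vt^v$ bijectively onto $\g^v$.
Recall that the \emph{centroid} of $\L$ consists of the linear maps $\L\to\L$ commuting with $\ad\L$.

\begin{lem}\label{lem:ev}
\begin{enumerate}
\item[\textup{(a)}] $\ker\varepsilon=\sum_{\mu\in\Z^n}(t^\mu-1)\L$.
\item[\textup{(b)}] A $V$-graded $R$-submodule $M\subseteq\L$ with $\varepsilon(M)=\g$ equals $\L$.
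\item[\textup{(c)}] $\L$ is perfect and centreless, and its centroid is $R$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Modulo the right hand side, all exponents can be moved into a fixed set of representatives of
$V/\Z^n$. On elements with such exponents $\varepsilon$ is injective.

(b) The space $\varepsilon(M\cap\L^v)\subseteq\g^v$ depends only on $v+\Z^n$. These spaces span $\g$, so
each inclusion is an equality.

(c) By (b), $[\L,\L]=\L$. The centre is graded and is killed by $\varepsilon$, so it is zero.
Let $c\neq0$ be a centroid element that is homogeneous of degree $u\in V$. It is $R$-linear, since
$c(t^\mu[x,y])=[cx,t^\mu y]=t^\mu c[x,y]$. By (a) it induces a centroid element of $\g$, which is a scalar
$b$ by Schur's lemma. Hence $c(xt^v)=bxt^{v+u}$. This forces $\g^v\subseteq\g^{v+u}$ for all $v$, so
$u\in\Z^n$ and $c=bt^u$. The homogeneous components of an arbitrary centroid element lie in the centroid,
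so they have this form or vanish. Applying them to one nonzero homogeneous vector shows that only
finitely many are nonzero.
\end{proof}

\subsection{The root system $\Delta$}

For $\alpha\in\h^*$ define $z_\alpha\in\h$ by $(z_\alpha|h)=\alpha(h)$, and put
$(\alpha|\beta)=(z_\alpha|z_\beta)$.

\begin{prop}\label{prop:roots}
Suppose that $\g^{\bs}\neq0$, and let $a=(\alpha,v)\in\supp\L$ with $\alpha\neq0$.
\begin{enumerate}
\item[\textup{(a)}] $(\alpha|\alpha)\neq0$, and $\alpha^\vee:=2z_\alpha/(\alpha|\alpha)$ equals $[e,f]$ for
some $e\in\L^a$, $f\in\L^{-a}$.
\item[\textup{(b)}] $\dim\L^a=1$ and $\L^{2a}=0$.
\item[\textup{(c)}] If $b=(\beta,u)\in\supp\L$, then $\beta(\alpha^\vee)\in\Z$ and
$b-\beta(\alpha^\vee)a\in\supp\L$.
\end{enumerate}
Moreover, $\Delta$ is an irreducible finite root system in $\h^*$ with coroots $\alpha^\vee$, and $\L$ is
generated by its components of nonzero weight.
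\end{prop}
\begin{proof}
(a) Choose $x\in\g_\alpha^v$ and $y\in\g_{-\alpha}^{-v}$ with $(x|y)=1$. Then $[x,y]\in\h$, and invariance
gives $[x,y]=z_\alpha$. So $z_\alpha$ has trace zero on $\bigoplus_{j\in\Z}\g_{\beta+j\alpha}$ for each
$\beta\in\Delta$. If $\alpha(z_\alpha)=0$, it follows that $\beta(z_\alpha)=0$ for all $\beta\in\Delta$.
Then $z_\alpha\neq0$ is central in $\g$, which is impossible. Now take $e=xt^v$ and
$f=2yt^{-v}/(\alpha|\alpha)$.

(b) The finite dimensional space $kf\oplus\h\oplus\bigoplus_{j\geq1}\L^{ja}$ is stable under $e$ and $f$.
Taking the trace of $[e,f]$ gives $-2+\sum_{j\ge1}2j\dim\L^{ja}=0$.

(c) The $\mathfrak{sl}_2$-triple $(e,\alpha^\vee,f)$ acts on the finite dimensional space
$\bigoplus_{j\in\Z}\L^{b+ja}$, whose $j$-th summand has weight $\beta(\alpha^\vee)+2j$. The weights that
occur are integers and are symmetric about $0$.

The finite set $\Delta$ spans $\h^*$ because $\g$ is centreless, so it is a root system by (c).
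Suppose that $\Delta=\Delta_1\sqcup\Delta_2$ with $(\Delta_1|\Delta_2)=0$ and $\Delta_1\neq\emptyset$.
For $\alpha\in\Delta_1$ and $\beta\in\Delta_2$, the sum $\alpha+\beta$ is orthogonal to neither $\alpha$ nor
$\beta$. It is therefore not a weight, and $[\g_\alpha,\g_\beta]=0$. Hence the subalgebra generated by the
$\g_\alpha$ with $\alpha\in\Delta_1$ is an ideal, and equals $\g$. Each $\g_\beta$ with $\beta\in\Delta_2$ is
then central, so $\Delta_2=\emptyset$. Thus $\Delta$ is irreducible and the $\g_\alpha$, $\alpha\in\Delta$,
generate $\g$. Lemma \ref{lem:ev} (b) gives the last claim.
\end{proof}

\section{Support-isomorphisms}

\subsection{Changes of grading}

For $P=(p_{ij})\in\GL_n(\Z)$, let $\bs^P$ be the tuple with $j$-th entry $\prod_i\sigma_i^{p_{ij}}$.
For $s=(s_1,\dots,s_n)\in\Hom(Q,V)$, let $\bs_s$ be the tuple whose $i$-th entry acts on $\g_\alpha$ as
$\zeta^{-s_i(\alpha)}\sigma_i$. (In \cite{Na} this tuple is written $\bm\tau\bs$.) Both consist of commuting
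automorphisms of finite order. The $j$-th entry of $\bs_s^P:=(\bs_s)^P$ acts on $\g_\alpha^v$ by the scalar
$\zeta^{v'_j}$, where
\begin{equation}\label{eq:deg}
v'=(v-s(\alpha))P.
\end{equation}

\begin{lem}\label{lem:regrade}
$\h$ is a Cartan subalgebra of the fixed point algebra of $\bs_s^P$, and the map
$xt^v\mapsto xt^{v'}$, $x\in\g_\alpha^v$, is a support-isomorphism $L(\g,\bs,\h)\to L(\g,\bs_s^P,\h)$.
\end{lem}
\begin{proof}
The map $(\alpha,v)\mapsto(\alpha,v')$ is an automorphism of $Q\times V$ that preserves $0\times\Z^n$.
So $\g_\alpha^v$ is exactly the component of degree $(\alpha,v')$ for the new tuple. In particular the
centralizer of $\h$ in the new fixed point algebra is $\g_0^0=\h$. Both claims follow.
\end{proof}

\subsection{A criterion for support-isomorphism}

\begin{thm}\label{thm:crit}
Two multiloop Lie algebras $\L=L(\g,\bs,\h)$ and $\L'=L(\g',\bs',\h')$ of nullity $n$ are
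support-isomorphic if and only if
\begin{equation}\label{eq:crit}
\bs'=\varphi\,\bs_s^P\,\varphi^{-1}
\end{equation}
for some $s\in\Hom(Q,V)$, $P\in\GL_n(\Z)$ and isomorphism $\varphi:\g\to\g'$.
In that case one can choose $\varphi$ with $\varphi(\h)=\h'$.
\end{thm}
\begin{proof}
Assume (\ref{eq:crit}). By Lemma \ref{lem:regrade}, $\varphi(\h)$ is a Cartan subalgebra of
${\g'}^{\bs'}$. The automorphisms provided by (F2) for $\mathfrak r={\g'}^{\bs'}$ commute with $\bs'$, so we
can arrange that $\varphi(\h)=\h'$. Then $\varphi$ identifies $L(\g,\bs_s^P,\h)$ with $\L'$, and Lemma
\ref{lem:regrade} gives $\L\suppisom\L'$.

Conversely, let $\psi:\L\to\L'$ be a support-isomorphism with group isomorphism $f:G\to G'$. Both supports
are stable under translation by $\Z^n=0\times\Z^n$, so $G$ and $G'$ contain $\Z^n$. For $\mu\in\Z^n$, the
operator $\psi t^\mu\psi^{-1}$ lies in the centroid of $\L'$ and has degree $f(\mu)$. By Lemma
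\ref{lem:ev} (c), $f(\mu)\in\Z^n$ and
\[ \psi t^\mu\psi^{-1}=c(\mu)\,t^{f(\mu)} \]
for a character $c:\Z^n\to k^\times$. The same argument applies to $\psi^{-1}$, so $f(\mu)=\mu P$ for some
$P\in\GL_n(\Z)$.

Since $k^\times$ is divisible, $c$ extends to a character of $G$. Replace $\psi$ by $c(a)^{-1}\psi$ on each
$\L^a$. Then $\psi t^\mu=t^{\mu P}\psi$, so by Lemma \ref{lem:ev} (a) $\psi$ descends to an isomorphism
$\varphi:\g\to\g'$. It satisfies
\[ \varphi(\g_\alpha^v)={\g'}_{\alpha'}^{v'}\qquad\text{whenever } f(\alpha,v)=(\alpha',v'). \]
The homomorphism $G\to V$, $(\alpha,v)\mapsto v-v'P^{-1}$, vanishes on $\Z^n$. As $V/\Z^n$ is torsion and
$V$ is torsion-free, it vanishes on $G\cap(0\times V)$. It therefore factors through the surjection
$G\to Q$, giving $s\in\Hom(Q,V)$. Thus $v'$ is given by (\ref{eq:deg}), and the two sides of
(\ref{eq:crit}) act on each $\varphi(\g_\alpha^v)$ by the same scalars.
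\end{proof}

\begin{rem}
A third equivalent condition in \cite[Theorem 4.2.5]{Na} uses integer degrees. It asks for finitely many
regradings that make $L_{\bm m}(\g,\bs,\h)$ isomorphic to $L_{\bm m'}(\g',\bs',\h')$ as a $\Z^n$-graded
algebra, up to an automorphism of $\Z^n$. Each regrading is either a shift by an element of
$\Hom(Q,\Z^n)$, or an embedding in $\Z^n$ of the group generated by the $\Z^n$-support.
We do not need this condition, but it is easily recovered. Given (\ref{eq:crit}) with $\varphi(\h)=\h'$,
let $N$ be a common denominator for $\Lambda_{\bm m}$ and $s(Q)$, and use the three regradings
\[ (m_iv_i)_i\ \mapsto\ Nv\ \mapsto\ N(v-s(\alpha))\ \mapsto\ (m'_iv'_i)_i. \]
Conversely, regradings are support-isomorphisms that change neither the weights nor the component $\h$ of
degree $(0,0)$. The final isomorphism thus takes $\h$ to a Cartan subalgebra of ${\g'}^{\bs'}$, which we may
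assume to be $\h'$ by (F2). It then respects the weight gradings too, and is a support-isomorphism.
\end{rem}

\section{Lie tori and extended affine Lie algebras}

\subsection{Multiloop Lie tori}

Let $\Delta$ be an irreducible finite root system with root lattice $Q$. A $Q\times\Z^n$-graded Lie algebra
$\L$ is a \emph{Lie $\Z^n$-torus} if it has the following properties \cite[Definition 1.1.6]{ABFP2}.
\begin{enumerate}
\item[(LT1)] Its $Q$-support lies in $\Delta\cup\{0\}$.
\item[(LT2)] (i) $\L^{(\alpha,0)}\neq0$ for each indivisible $\alpha\in\Delta$.

(ii) For $a=(\alpha,\lambda)\in\supp\L$ with $\alpha\ne0$, one has $\L^a=ke$ and $\L^{-a}=kf$, where $[e,f]$
acts on elements of $Q$-degree $\beta$ by the scalar $\langle\beta,\alpha^\vee\rangle$.
\item[(LT3)] The components of nonzero $Q$-degree generate $\L$.
\item[(LT4)] Its $\Z^n$-support generates $\Z^n$.
\end{enumerate}
A \emph{multiloop Lie $\Z^n$-torus} is an algebra $L_{\bm m}(\g,\bs,\h)$ with these properties.

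\begin{thm}\label{thm:torus}
For a multiloop Lie algebra $\L=L(\g,\bs,\h)$ of nullity $n$, there is a multiloop Lie $\Z^n$-torus
support-isomorphic to $\L$ if and only if $\g^{\bs}\neq0$.
\end{thm}
\begin{proof}
A Lie torus is nonzero in degree $(0,0)$ by (LT2), while $\L^{(0,0)}=\h$. So the condition is necessary.

Suppose that $\g^{\bs}\neq0$. By Lemma \ref{lem:regrade} we are free to replace $\bs$ by $\bs_s$ or by $\bs^P$.
Proposition \ref{prop:roots} gives (LT1), (LT2) (ii) and (LT3) for all these tuples. We choose $s$ to obtain
(LT2) (i), and then $P$ to obtain (LT4).

Take a base $\Pi$ of $\Delta$. For $\alpha\in\Pi$ choose $s(\alpha)\in V$ with $\g_\alpha^{s(\alpha)}\neq0$, extend
$s$ additively to $Q$, and replace $\bs$ by $\bs_s$. The set $\{\alpha\in\Delta\mid\L^{(\alpha,0)}\neq0\}$ now
contains $\Pi$, and it is stable under the simple reflections by Proposition \ref{prop:roots} (c).
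By (F3) it contains all indivisible roots.

The group $\Lambda\subseteq V$ generated by the $V$-support contains $\Z^n$ with finite index. By the
elementary divisor theorem, $\Lambda$ has a basis $u_1,\dots,u_n$ such that $m_1u_1,\dots,m_nu_n$ is a basis of
$\Z^n$ for some positive integers $m_i$. Let $P^{-1}$ be the matrix with rows $m_iu_i$, so that
$\Lambda P=\Lambda_{\bm m}$, and replace $\bs$ by $\bs^P$. This preserves (LT2) (i), and the $V$-support now
generates $\Lambda_{\bm m}$. Hence $\sigma_i^{m_i}=\mathrm{id}$ for all $i$, and $L_{\bm m}(\g,\bs,\h)$
satisfies (LT4).
\end{proof}

\begin{rem}
Multiloop Lie tori are also described by conditions (A0)--(A3) on $\bs$ and $\bm m$; see
\cite[Proposition 5.1.1]{Na}. These can be read off directly for the tuple just constructed.
Since the $V$-support generates $\Lambda_{\bm m}$, we have $\prod_i\sigma_i^{l_i}=\mathrm{id}$ exactly when
$m_i\mid l_i$ for all $i$. So $\sigma_i$ has order $m_i$ (A0), and $\bs$ generates a group of order
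$\prod_im_i$ (A3). By (LT2) (i) and Proposition \ref{prop:roots} (b), the roots of the reductive algebra
$\g^{\bs}$ are the indivisible roots of $\Delta$. Hence $\g^{\bs}$ is simple (A1). Let $\beta$ be its dominant
short root. A nontrivial irreducible summand of $\g^v$ has its highest weight in $\Delta$, so this weight is
$\beta$, $2\beta$ or the highest root of $\g^{\bs}$. In each case $\beta$ is a weight of the summand. As
$\dim\g_\beta^v\leq1$, there is at most one such summand, and its weights lie in $\Delta\cup\{0\}$ (A2).
\end{rem}

\subsection{Families of extended affine Lie algebras}

From now on $\g^{\bs}\neq0$. We first recall the construction of \cite{Ne}, as applied to multiloop Lie
algebras in \cite{Na}.

\begin{con}\label{con}
Give $\L$ the invariant form $(xt^v|yt^u)=\delta_{v+u,0}\,(x|y)$. For $\theta\in\Hom(V,k)$, let $\partial_\theta$
be the derivation acting on $\L^v$ by $\theta(v)$. The derivations $t^\mu\partial_\theta$ with $\mu\in\Z^n$ and
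$\theta(\mu)=0$ are skew for the form. They span a $\Z^n$-graded Lie algebra $\SCDer(\L)$, in which
\begin{equation}\label{eq:der}
[t^\mu\partial_\theta,t^\nu\partial_\eta]=t^{\mu+\nu}\bigl(\theta(\nu)\partial_\eta-\eta(\mu)\partial_\theta\bigr).
\end{equation}
Let $\cP(\L)$ be the set of pairs $(\D,\tau)$ of the following kind.
\begin{enumerate}
\item[(i)] $\D$ is a graded subalgebra of $\SCDer(\L)$, and the $\theta$ with $\partial_\theta\in\D^0$ have no
common zero in $V$ other than $0$. Its graded dual $\C=\bigoplus_\mu\C^\mu$, $\C^\mu=(\D^{-\mu})^*$, carries
the coadjoint action.
\item[(ii)] $\tau:\D\times\D\to\C$ is a graded $2$-cocycle with $\tau(\D^0,\D)=0$ and
$\tau(d_1,d_2)(d_3)=\tau(d_2,d_3)(d_1)$.
\end{enumerate}
For example, $(\SCDer(\L),0)\in\cP(\L)$. The Lie algebra $E=E(\L,\D,\tau)$ is the space
$\L\oplus\C\oplus\D$ with $[\C,\L\oplus\C]_E=0$ and
\begin{align*}
[x,y]_E&=[x,y]+\bigl(d\mapsto(dx|y)\bigr), & [d,x]_E&=dx,\\
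[d_1,d_2]_E&=[d_1,d_2]+\tau(d_1,d_2), & [d,c]_E&=d\cdot c
\end{align*}
for $x,y\in\L$, $c\in\C$ and $d,d_i\in\D$. For $\tau=0$ this is the graded version of the double extension
of \cite{MR}. It comes with the subalgebra $H=\h\oplus\C^0\oplus\D^0$ and the nondegenerate invariant
symmetric form
\[ (x_1+c_1+d_1|x_2+c_2+d_2)=(x_1|x_2)+c_1(d_2)+c_2(d_1). \]
The triples $(E,H,(\ |\ ))$, indexed by $\cP(\L)$, form the \emph{family of EALAs} of $\L$. An
\emph{isomorphism of EALAs} is a Lie algebra isomorphism that maps $H$ onto $H'$ and preserves the form up
to a nonzero scalar.
\end{con}

\begin{rem}
This is the family attached to $L_{\bm m}(\g,\bs,\h)$ in \cite{Na}, for any $\bm m$. Indeed, the $t^\mu$
span the centroid, every homomorphism $\Lambda_{\bm m}\to k$ extends uniquely to $V$, and condition (i) can
be tested on $\Lambda_{\bm m}$. The choice of form on $\L$ is also immaterial. Any other nondegenerate graded
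invariant form is $(bx|y)$ for a centroid element $b$ of degree $0$, because the $\L^v$ are finite
dimensional. So $b\in k^\times$, and this factor is absorbed by rescaling $\C$ and $\tau$.
\end{rem}

We grade $E$ by $Q\times V$, placing $\C^\mu$ and $\D^\mu$ in degree $(0,\mu)$. Then $H=E^{(0,0)}$.

\begin{lem}\label{lem:weights}
An element $h+c+\partial_\theta$ of $H$ acts on $E^{(\alpha,v)}$ by $\alpha(h)+\theta(v)$. This embeds
$Q\times V$ in $H^*$ and identifies the grading of $E$ with its root space decomposition. A root
$(\alpha,v)$ is nonisotropic if and only if $\alpha\neq0$.
\end{lem}
\begin{proof}
By (\ref{eq:der}) we have $[\D^\mu,\D^{-\mu}]=0$, so $\C^0$ is central. Since also $\D\h=0$ and
$\tau(\D^0,\D)=0$, the formula follows from the definition of the bracket. Injectivity is condition (i).
The element of $H$ dual to $(\alpha,v)$ lies in $z_\alpha+\C^0$, so its square length is $(\alpha|\alpha)$.
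Now apply Proposition \ref{prop:roots} (a).
\end{proof}

\begin{lem}\label{lem:rigid}
Suppose that two Lie brackets on the space $\L\oplus\C\oplus\D$ leave the form invariant and are congruent
modulo $\C$. Then they agree whenever one argument lies in $\L\oplus\C$.
\end{lem}
\begin{proof}
Let $\delta$ be their difference. The trilinear form $(\delta(a_1,a_2)|a_3)$ is alternating by invariance.
It vanishes for $a_3\in\L\oplus\C$, since this space is orthogonal to $\C$. Hence it vanishes for
$a_1\in\L\oplus\C$, and nondegeneracy gives $\delta(a_1,a_2)=0$.
\end{proof}

\begin{prop}\label{prop:shift}
Let $s\in\Hom(Q,V)$ and $\L'=L(\g,\bs_s,\h)$. There is a bijection $(\D,\tau)\mapsto(\D',\tau')$ from
$\cP(\L)$ to $\cP(\L')$ such that $E(\L,\D,\tau)$ and $E(\L',\D',\tau')$ are isomorphic as EALAs.
\end{prop}
\begin{proof}
Identify $\L'$ with $\L$ by Lemma \ref{lem:regrade}. This preserves the form and the action of $R$, and
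changes the degree $(\alpha,v)$ to $(\alpha,v-s(\alpha))$. By (F3), for each $\theta\in\Hom(V,k)$ there is a
unique $h_\theta\in\h$ with $\alpha(h_\theta)=\theta(s(\alpha))$ for all $\alpha\in Q$. The degree derivations
of $\L'$ are then $\partial'_\theta=\partial_\theta-\ad h_\theta$. Define a linear map $w:\SCDer(\L)\to\L$ by
$w(t^\mu\partial_\theta)=h_\theta t^\mu$. The map
\[ d\mapsto d'=d-\ad w(d) \]
sends $t^\mu\partial_\theta$ to $t^\mu\partial'_\theta$, so by (\ref{eq:der}) it is a graded isomorphism
$\SCDer(\L)\to\SCDer(\L')$. The image of $w$ is abelian, and (\ref{eq:der}) also gives
\begin{equation}\label{eq:w}
w([d_1,d_2])=d_1w(d_2)-d_2w(d_1).
\end{equation}

Let $(\D,\tau)\in\cP(\L)$, and let $\D'$ be the image of $\D$. It satisfies (i). Identify $\D'$ with $\D$ by
$d\mapsto d'$, and identify their graded duals accordingly. Then $E=E(\L,\D,\tau)$ and $E(\L',\D',0)$ have
the same underlying space, the same form and the same subspace $H$. Define an operator $N$ on this space by
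\[ Nd=-w(d)\in\L,\qquad Nx=\bigl(d\mapsto(x|w(d))\bigr)\in\C,\qquad Nc=0. \]
It is skew, it preserves degrees, and $N^3=0$. So $U=\exp N$ is a degree preserving isometry, and $U(H)=H$.
Consequently
\[ [a_1,a_2]'=U^{-1}[Ua_1,Ua_2]_E \]
is a graded Lie bracket leaving the form invariant. We show that it is the bracket of $E(\L',\D',\tau')$ for
some $\tau'$; then $U$ is the required isomorphism.

The ideal $\C$ of $E$ is fixed by $U$. Modulo $\C$ we have $Ux\equiv x$ and $Ud\equiv d-w(d)$. Using
(\ref{eq:w}) for the last congruence, we get
\[ [Ux,Uy]_E\equiv U[x,y],\qquad [Ud,Ux]_E\equiv U(d'x),\qquad [Ud_1,Ud_2]_E\equiv U[d_1,d_2]. \]
Thus $[\ ,\ ]'$ is congruent modulo $\C$ to the bracket of $E(\L',\D',0)$. By Lemma \ref{lem:rigid}, the two
differ only by an alternating map $\tau':\D\times\D\to\C$. This map is graded because both brackets are. It is
a cocycle by the Jacobi identity, and it has the cyclic symmetry in (ii) because the form is invariant.
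For $\partial_\theta\in\D^0$ and $d\in\D^\mu$ we have $U\partial_\theta\in\partial_\theta+\h+\C^0$ and
$Ud\in E^{(0,\mu)}$. Lemma \ref{lem:weights} gives $[\partial_\theta,d]'=\theta(\mu)d$, that is,
$\tau'(\partial_\theta,d)=0$. Hence $(\D',\tau')\in\cP(\L')$.

Finally, the same procedure applied to $\L'$ and $-s$ replaces $w$ by $-w$ and $U$ by $U^{-1}$. The two
procedures undo each other, so $(\D,\tau)\mapsto(\D',\tau')$ is a bijection.
\end{proof}

\begin{thm}\label{thm:eala}
Let $\L=L(\g,\bs,\h)$ and $\L'=L(\g',\bs',\h')$ have nullity $n$, with $\g^{\bs}\neq0$ and
${\g'}^{\bs'}\neq0$. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\L\suppisom\L'$.
\item[\textup{(b)}] There is a bijection $\cP(\L)\to\cP(\L')$ under which corresponding members of the two
families are isomorphic as EALAs.
\item[\textup{(c)}] Some $E(\L,\D,\tau)$ is isomorphic as an EALA to some $E(\L',\D',\tau')$.
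\end{enumerate}
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b). By Theorem \ref{thm:crit}, $\bs'=\varphi\bs_s^P\varphi^{-1}$ with $\varphi(\h)=\h'$.
Proposition \ref{prop:shift} handles the passage from $\bs$ to $\bs_s$. The matrix $P$ is a change of
coordinates on $V$ preserving $\Z^n$, and $\varphi$ preserves Killing forms. So each of them transports
Construction \ref{con} as a whole.

(b) $\Rightarrow$ (c). The set $\cP(\L)$ is nonempty.

(c) $\Rightarrow$ (a). Let $K$ be the subalgebra of $E=E(\L,\D,\tau)$ generated by the nonisotropic root
spaces. By Lemma \ref{lem:weights} these are the nonzero $\L^{(\alpha,v)}$ with $\alpha\neq0$, so $K$ is a graded
subalgebra of $\L\oplus\C$. The projection $K\to\L$ is a graded homomorphism with central kernel, and it is
onto by Proposition \ref{prop:roots}. Since $\L$ is centreless, the kernel is the centre $Z(K)$. Thus
\[ \L\cong K/Z(K) \]
as $H^*$-graded algebras, where $Q\times V\subseteq H^*$ as in Lemma \ref{lem:weights}. The same holds for $\L'$.

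An isomorphism of EALAs $E\to E'$ induces a linear isomorphism $f:H^*\to{H'}^*$. It carries the root space
of $a$ onto that of $f(a)$, and $f$ preserves nonisotropy. It therefore maps $K$ onto $K'$, and induces an
isomorphism $\psi:\L\to\L'$ with $\psi(\L^a)={\L'}^{f(a)}$ for all $a\in H^*$. In particular $f$ maps
$\langle\supp\L\rangle$ isomorphically onto $\langle\supp\L'\rangle$, and $\psi$ is a support-isomorphism.
\end{proof}

\begin{rem}
We have not assumed that the triples in Construction \ref{con} satisfy the EALA axioms, which is checked
separately in \cite[Proposition 5.2.4]{Na}. By Theorems \ref{thm:torus} and \ref{thm:eala}, each triple is
isomorphic to one built from a centreless Lie $\Z^n$-torus. That fact therefore reduces to Neher's theorem
\cite[Theorem 6]{Ne} that the latter triples are EALAs of nullity $n$.
\end{rem}

\end{document}
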